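\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Question}[theorem]{Question}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\ov}{\overline}
\newcommand{\cs}{\widehat{c}}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\Ima}{\operatorname{Im}}

\begin{document}

\title[Regulators of canonical extensions]{Torsion of the regulators of canonical extensions: a short proof in the smooth divisor case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Iyer and Simpson on flat bundles with unipotent monodromy around a smooth irreducible divisor in a smooth quasi--projective variety: the Chern-Simons classes $\cs_p$, $p>1$, of the canonical extension are torsion, and in the projective case so are its Deligne Chern classes. An elementary lemma on block triangular groups expresses the periods of these classes as regulators of flat bundles. Their imaginary parts vanish because rotating the Higgs field carries a representation to its conjugate dual. Hermitian $K$-theory and variations of Hodge structure are not needed.
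\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A flat complex vector bundle on a manifold $M$ has secondary classes $\cs_p\in H^{2p-1}(M,\C/\Z)$, constructed by Cheeger and Simons \cite{CS}. On a smooth projective variety they lift the Chern classes in Deligne cohomology. Bloch \cite{Bl} conjectured that the latter are torsion for $p>1$, and Reznikov \cite{Re} proved this by showing that $\cs_p$ is itself torsion. He later treated flat bundles on a quasi--projective variety $U$ \cite[\S 6.1]{Re2}. Restriction to an open subset is not injective on cohomology, so this leaves the following question.

\begin{Question}
Let $U=X-D$ and consider a flat bundle on $U$ with unipotent monodromy around the divisor $D$. Does its canonical extension have secondary classes on $X$, and are they torsion for $p>1$?
\end{Question}

When $D$ is smooth, Iyer and Simpson \cite{IS} defined such classes $\cs_p(\rho/X)$ and answered the question. Our purpose is to give a simpler proof of their theorem.

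\begin{theorem}[Iyer--Simpson]\label{main}
Let $X$ be a smooth complex quasi--projective variety and $D\subset X$ a smooth irreducible closed divisor. Let $\rho:\pi_1(X-D)\to GL_r(\C)$ have unipotent monodromy around $D$, and let $\ov E$ be the Deligne canonical extension of the associated flat bundle. For every $p>1$ the class
$$
\cs_p(\rho/X)\in H^{2p-1}(X,\C/\Z)
$$
is torsion. When $X$ is projective, $c_p^{\cD}(\ov E)\in H^{2p}_{\cD}(X,\Z(p))$ is torsion as well.
\end{theorem}

The existing proofs follow Reznikov's plan, and so does ours. By rigidity one may take $\rho$ to be defined over a number field $F$. Borel's theorem then reduces the problem to the vanishing of the imaginary parts, or \emph{volume regulators}, for all embeddings of $F$. Since $\ov E$ is not flat, there are two difficulties: to relate $\cs_p(\rho/X)$ to the homology of $GL(F)$, and to show that the volume regulator vanishes on all of $X$.

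In \cite{IS} the first is met by a second construction of the classes, based on the homotopy invariance of $K$-theory, and a comparison of the two constructions. The second is met by Mochizuki's deformation to a variation of Hodge structure \cite{Mo2}, Schmid's orbit theorems, and Karoubi's homotopy invariance in hermitian $K$-theory. This method is extended to two transversal components in \cite{IS2}. The preprint \cite{IS3} treats normal crossings divisors in projective varieties, a case we do not consider. It uses Rees bundles on cubical schemes for the first point. For the second it keeps the deformation to a variation of Hodge structure, but replaces hermitian $K$-theory by the construction, from isotropic filtrations, of a connection preserving the polarization.

We deal with the two difficulties as follows.

(1) The representation $\rho$ maps $X$ to the homotopy pushout of $BGL_r\leftarrow BP\to BL$, where $P$ is a block triangular group and $L$ its block diagonal quotient. Over any $\Q$-algebra, $P\to L$ is a rational homology isomorphism. Hence the periods of $\cs_p(\rho/X)$ are regulators of flat bundles with the same ring of coefficients (Proposition \ref{transfer}). For a number field this lets us apply Borel's theorem. For a ring of holomorphic functions it gives rigidity.

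(2) Passing to the conjugate dual $\rho^\dagger$ changes the sign of the volume regulator. For a harmonic bundle with Higgs field $\theta$, the conjugate dual has Higgs field $-\theta$. The path $e^{it}\theta$ joins the two, so the volume regulator is zero by rigidity (Corollary \ref{volume}). The metric stays fixed along this path and no limit is taken.

Besides the general theory of secondary classes \cite{CS}, \cite{DHZ}, we use Borel's theorem, the existence of tame pluriharmonic metrics, and Simpson's formula for their local monodromy on a curve. These are stated as Theorems \ref{borel}, \ref{harmonic} and \ref{table}. The earlier proofs also depend on them, the last two being part of the deformation to a variation of Hodge structure. We use no result of \cite{IS}, \cite{IS2} or \cite{IS3}, and we do not use Reznikov's theorem.

Several ideas are borrowed. Patched connections, the description of $X$ as a homotopy pushout, and the use of limits of kernel filtrations come from \cite{IS}. Formula \eqref{sharp} is a version of what \cite{IS3} calls Deligne's patched connection. Lemma \ref{levi} goes back to Quillen \cite{Qu}; see also \cite{DJS}. Related arguments attach classes in group homology to manifolds with cusps \cite{Go}, \cite{Ku}. The rotation of the Higgs field is the circle action of Hitchin \cite{Hi} and Simpson \cite{Si2}. Our contribution is the use of these tools in (1) and (2).

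\section{Secondary classes of flat bundles}

Fix $p>1$. Homology has rational coefficients, and groups are given the discrete topology when we take their homology or classifying spaces. A \emph{manifold} is smooth and has the homotopy type of a finite complex, as $X$ does; no such condition is put on its open subsets. A class in $H^k(M,\C/\Z)$ is then torsion if and only if its image in
$$
H^k(M,\C/\Q)=\operatorname{Hom}_\Q(H_k(M),\C/\Q)
$$
is zero. The pairings $\langle\ ,\ \rangle$ below take values in $\C/\Q$.

\subsection{The Cheeger-Simons classes}

For a complex vector bundle with connection, $\cs_p(E,\nabla)$ is the unique natural lifting of the $p$-th Chern form to a differential character with values in $\C/\Z$ (\cite{CS}, \cite[\S 3.4]{DHZ}). Chern forms are normalized to have integral periods. If the Chern form is zero, then $\cs_p(E,\nabla)\in H^{2p-1}(M,\C/\Z)$. We need three standard properties.

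\begin{enumerate}
\item[(a)] In a smooth family of flat bundles $\cs_p$ is constant. This follows from the variational formula \cite[Proposition 2.9]{CS}, since $p>1$.
\item[(b)] Modulo $\Q$, $\cs_p$ is additive on direct sums of flat bundles. Indeed the mixed terms in the Whitney formula \cite[\S\S 1, 4]{CS} are cup products with integral Chern classes of flat bundles, which are torsion.
\item[(c)] If $(E,\nabla)^\dagger$ is the complex conjugate of the dual of $(E,\nabla)$, then $\cs_p((E,\nabla)^\dagger)$ is the complex conjugate of $\cs_p(E,\nabla)$. This is true for the Chern forms, and so follows from uniqueness.
\end{enumerate}

The next lemma is the usual passage from manifolds to classifying spaces.

\begin{lemma}\label{universal}
Let $Z$ be a CW complex. Suppose that a class $c(f)\in H^k(M,\C/\Q)$ is given for every continuous map $f:M\to Z$ from a manifold, and that $c(f\circ g)=g^*c(f)$ for smooth $g$. Then there is a unique $u\in H^k(Z,\C/\Q)$ with $c(f)=f^*u$ for all $f$.
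\end{lemma}
\begin{proof}
Using $M\times\R$ we see that $c(f)$ depends only on the homotopy class of $f$. Hence $c(f\circ g)=g^*c(f)$ for continuous $g$ too. A finite subcomplex $Z'\subset Z$ is homotopy equivalent to a manifold, namely a neighbourhood of a polyhedron in Euclidean space. So it carries a unique class $u_{Z'}$ with $c(f)=f^*u_{Z'}$ for all $f:M\to Z'$. These classes are compatible and define a linear map $u$ on $H_k(Z)=\varinjlim H_k(Z')$. Finally, every $f$ is homotopic to a map into some $Z'$.
\end{proof}

In particular, flat bundles define a class $\cs_p\in H^{2p-1}(GL_r(\C),\C/\Q)$. By (b) these classes are compatible as $r$ grows, and give a class on $GL(\C)$.

\subsection{Borel's theorem}

Up to a nonzero real factor, $\Ima\cs_p$ is Borel's regulator class \cite[Theorem 3]{DHZ}. Borel's theorem therefore has the following form.

\begin{theorem}[Borel \cite{Bo}]\label{borel}
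Let $F$ be a number field and let $x\in K_{2p-1}(F)\otimes\Q\subset H_{2p-1}(GL(F))$. If $\Ima\langle\cs_p,\sigma_*x\rangle=0$ for every embedding $\sigma:F\to\C$, then $x=0$.
\end{theorem}

The following consequence is the arithmetic step of Reznikov's argument.

\begin{corollary}\label{arith}
Let $x\in H_{2p-1}(GL_r(F))$. If $\Ima\langle\cs_p,\sigma_*x\rangle=0$ for every $\sigma$, then $\langle\cs_p,\sigma_*x\rangle=0$ for every $\sigma$.
\end{corollary}
\begin{proof}
With the product induced by direct sum, $H_*(GL(F))=H_*(BGL(F)^+)$ is the free graded commutative algebra on $K_{>0}(F)\otimes\Q$ \cite{MM}. Write the image of $x$ as $x_0+x_1$, where $x_0\in K_{2p-1}(F)\otimes\Q$ and $x_1$ is a sum of products of classes of positive degree. By (b), $\langle\cs_p,\sigma_*x_1\rangle=0$ for all $\sigma$. Theorem \ref{borel} now gives $x_0=0$.
\end{proof}

\section{Patched connections and the extended classes}

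\subsection{Patching data}

Let $A$ be a commutative ring. All local systems will be of free $A$-modules of finite rank. A \emph{patching datum} on a space $M$ consists of
\begin{itemize}
\item an open covering $M=M_1\cup M_2$;
\item a local system $V$ on $M_1$ and local systems $V_1,\ldots,V_m$ on $M_2$;
\item over $M_1\cap M_2$, a filtration $0=W_0\subset\cdots\subset W_m=V$ by local subsystems, with isomorphisms $W_j/W_{j-1}\cong V_j$.
\end{itemize}
Such data can be pulled back by continuous maps, and their scalars can be extended.

Suppose that $A=\C$ and $M$ is a manifold, and regard local systems as flat bundles. A \emph{model} of the datum is a smooth bundle with connection $(\cE,\nabla^\#)$ on $M$, together with
\begin{enumerate}
\item[(i)] an identification of bundles $\cE|_{M_1}=V$, under which $\nabla^\#$ is the flat connection in a neighbourhood of $M-M_2$;
\item[(ii)] a filtration of $\cE|_{M_2}$ by $\nabla^\#$-stable subbundles, and horizontal isomorphisms of its graded pieces with the $V_j$, extending the filtration and isomorphisms given on $M_1\cap M_2$.
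\end{enumerate}

\begin{lemma}\label{model}
Models exist, and their Chern forms vanish in positive degree. The class $\cs_p(\cE,\nabla^\#)\in H^{2p-1}(M,\C/\Z)$ depends only on the datum, and commutes with pullback by smooth maps.
\end{lemma}
\begin{proof}
A smooth splitting $s$ of $W$ over $M_1\cap M_2$ glues $V$ and $\bigoplus V_j$ into a bundle $\cE_s$. Averaging the two flat connections by a partition of unity makes $\cE_s$ a model. The curvature of any model is zero near $M-M_2$ and strictly triangular on $M_2$, so its Chern forms vanish.

By splitting the filtration in (ii), we see that the bundle underlying any model is some $\cE_s$. Take two models, with splittings $s_0$ and $s_1$, and pull the datum back to $M\times\R$. Splittings form a convex set, so there is one which equals $s_0$ near $M\times\{0\}$ and $s_1$ near $M\times\{1\}$. The conditions on the connection are also convex. A partition of unity on $\R$ thus gives a model on $M\times\R$ which restricts to the two given ones. Their classes agree by the homotopy invariance of cohomology. The last assertion holds because a smooth pullback of a model is a model.
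\end{proof}

\subsection{The connection on the canonical extension}\label{canonical}

Let $(X,D)$ be as in Theorem \ref{main} and put $U=X-D$. Choose an open tubular neighbourhood $B$ of $D$ whose closure in $X$ is a closed disc bundle, with boundary the circle bundle $S\to D$. Take the base point in $S$, and let $\gamma\in\pi_1(S)$ be the class of the fibre. Since the circle bundle is oriented, $\gamma$ is central. We have
$$
\pi_1(B-D)=\pi_1(S),\qquad \pi_1(B)=\pi_1(D)=\pi_1(S)/\langle\gamma\rangle .
$$
The representations in Theorem \ref{main} form an affine algebraic set defined over $\Q$,
$$
\cR=\{\rho:\pi_1(U)\to GL_r(\C)\ :\ (\rho(\gamma)-1)^r=0\}.
$$

Let $\rho\in\cR$, with flat bundle $(E,\nabla)$. Call a flag $W$ in $\C^r$ \emph{adapted} to $\rho$ if $\pi_1(S)$ preserves it and $\gamma$ acts trivially on its graded pieces. The \emph{kernel flag} $W_j=\ker(\rho(\gamma)-1)^j$ is adapted, because $\gamma$ is central. The graded pieces of an adapted flag are representations of $\pi_1(B)$, so $(\rho,W)$ defines a patching datum on $X$ with $M_1=U$ and $M_2=B$.

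Over $B-D$ write the local monodromy as $\exp(-2\pi iN)$, where $N$ is a horizontal nilpotent endomorphism of $E$. If $z$ is a local equation for $D$, the canonical extension $\ov E$ \cite{De} has the holomorphic frame $z^Nv$, where $v$ runs through a basis of multivalued horizontal sections. In this frame $N$ is constant and $\nabla=d+N\,dz/z$.

Choose a section $e$ of $\cO(D)$ with divisor $D$, a hermitian metric on $\cO(D)$, and a smooth function $\chi$ which is supported in $B$ and equal to $1$ near $D$. Put
\begin{equation}\label{sharp}
\nabla^\#=\nabla-N\alpha,\qquad \alpha=\chi\,\partial\log|e|^2 .
\end{equation}
The form $dz/z-\alpha$ is smooth across $D$, so $\nabla^\#$ is a smooth connection on $\ov E$.

\begin{lemma}\label{sharpmodel}
For every adapted flag $W$, the pair $(\ov E,\nabla^\#)$ is a model of the datum $(\rho,W)$.
\end{lemma}
\begin{proof}
Outside the support of $\chi$ we have $\nabla^\#=\nabla$. Since $NW_j\subset W_{j-1}$, the $W_j$ are constant subspaces in the frame $z^Nv$, and so extend to subbundles of $\ov E|_B$. For the same reason $\nabla^\#$ preserves them, and on the graded pieces $z^N$ is the identity and $N\alpha$ is zero. This gives (ii).
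\end{proof}

We define
$$
\cs_p(\rho/X)=\cs_p(\ov E,\nabla^\#)\in H^{2p-1}(X,\C/\Z).
$$
By the two lemmas, this class can be computed from any model, for any adapted flag, and it depends only on the isomorphism class of $\rho$. It restricts to $\cs_p(E,\nabla)$ on $U$, where the flat bundle is itself a model. The patched connection of \cite[\S 4.4]{IS} is the model obtained by averaging, as in the proof of Lemma \ref{model}. So our class is exactly the class of Iyer and Simpson.

\begin{corollary}\label{dual}
Let $\rho^\dagger={}^t\ov{\rho}^{\,-1}$. Then $\cs_p(\rho^\dagger/X)$ is the complex conjugate of $\cs_p(\rho/X)$.
\end{corollary}
\begin{proof}
If $W$ is adapted to $\rho$, the flag $W^\perp$ of annihilators is adapted to $\rho^\dagger$. The conjugate dual of a model of $(\rho,W)$ is a model of $(\rho^\dagger,W^\perp)$. Apply (c).
\end{proof}

\subsection{Comparison with the Deligne Chern class}

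\begin{proposition}\label{deligne}
If $X$ is projective, the natural map $H^{2p-1}(X,\C/\Z)\to H^{2p}_\cD(X,\Z(p))$ sends $\cs_p(\rho/X)$ to $c_p^\cD(\ov E)$.
\end{proposition}
\begin{proof}
Consider a holomorphic bundle on a smooth projective variety, with a smooth connection whose $(0,1)$ part is $\delbar$. By \cite[Theorem 2]{DHZ}, its Cheeger-Simons character maps to its Deligne Chern class. This applies to \eqref{sharp}, because $\alpha$ has type $(1,0)$.
\end{proof}

\section{Reduction to flat bundles by group homology}

Let $A$ be a commutative $\Q$-algebra and fix a decomposition $r=r_1+\cdots+r_m$. Put $G=GL_r(A)$. Let $P\subset G$ be the corresponding block upper triangular subgroup, and $L=\prod GL_{r_j}(A)$ its block diagonal quotient.

\begin{lemma}\label{levi}
The map $H_*(P)\to H_*(L)$ is an isomorphism.
\end{lemma}
\begin{proof}
Write $P=J\rtimes Q$. Here $J=\operatorname{Hom}(A^{r-r_1},A^{r_1})$ and $Q=GL_{r_1}(A)\times P'$, where $P'$ is the triangular group of the remaining blocks. As $J$ is a $\Q$-vector space, $H_q(J)=\bigwedge^q_\Q J$. The central element $(2I,1)$ of $Q$ acts on this module by $2^q$. A central element acts trivially on group homology with any coefficients, so $H_*(Q,H_q(J))=0$ for $q>0$. The Hochschild-Serre spectral sequence gives $H_*(P)\cong H_*(Q)$. We conclude by the K\"unneth formula and induction on $m$.
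\end{proof}

Say that $\rho:\pi_1(U)\to GL_r(A)$ is \emph{triangular along $D$} if, for some choice of the blocks, it maps $\pi_1(S)$ into $P$ and $\gamma$ into the kernel of $P\to L$. In this case $\varphi\rho\in\cR$ for every ring homomorphism $\varphi:A\to\C$, and the standard flag is adapted to it.

\begin{proposition}\label{transfer}
Suppose $\rho:\pi_1(U)\to GL_r(A)$ is triangular along $D$. There is a linear map $\tau:H_{2p-1}(X)\to H_{2p-1}(GL_r(A))$ such that
$$
\langle\cs_p(\varphi\rho/X),\xi\rangle=\langle\cs_p,\varphi_*\tau(\xi)\rangle
$$
for all $\xi\in H_{2p-1}(X)$ and all ring homomorphisms $\varphi:A\to\C$.
\end{proposition}
\begin{proof}
Using the standard simplicial classifying spaces, form the double mapping cylinder
$$
Z=BG\ \cup\ (BP\times[0,1])\ \cup\ BL .
$$
By Lemma \ref{levi} and excision, the inclusion $\iota:BG\to Z$ is a homology isomorphism. The open sets $Z_1=Z-BL$ and $Z_2=Z-BG$ retract onto $BG$ and $BL$, and meet in $BP\times(0,1)$. The $G$-module $A^r$, its standard $P$-stable flag, and the $L$-modules $A^{r_j}$ therefore define a patching datum $\mathbb V$ on $Z$.

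In the same way, $X$ is the double mapping cylinder of the top row of the diagram
$$
\begin{array}{ccccc}
X-B&\longleftarrow&S&\longrightarrow&D\\
\downarrow&&\downarrow&&\downarrow\\
BG&\longleftarrow&BP&\longrightarrow&BL.
\end{array}
$$
The vertical arrows are based maps classifying $\rho$, its restriction to $\pi_1(S)$, and the associated graded. The squares commute on fundamental groups, hence up to homotopy. We make them commute exactly, first by homotopy lifting for the fibration $BP\to BL$, then by homotopy extension for $S\subset X-B$. This gives a map $f:X\to Z$ with $f^{-1}(Z_1)=U$ and $f^{-1}(Z_2)=B$, such that $f^*\mathbb V$ is the datum of $\rho$ with the standard flag. Put $\tau=\iota_*^{-1}f_*$.

Now fix $\varphi$. To each map $g:M\to Z$ from a manifold, attach the class given by Lemma \ref{model} for the datum $g^*\mathbb V\otimes_\varphi\C$. By Lemma \ref{universal} these come, modulo $\Q$, from a class $u\in H^{2p-1}(Z,\C/\Q)$. Taking $g=f$ gives $f^*u=\cs_p(\varphi\rho/X)$. If $g$ has image in $BG$, then $M_2$ is empty and the model is the flat bundle classified by $g$ and $\varphi$. Thus $\iota^*u=\varphi^*\cs_p$, and
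$$
\langle\cs_p(\varphi\rho/X),\xi\rangle=\langle u,f_*\xi\rangle
=\langle \iota^*u,\tau(\xi)\rangle=\langle\cs_p,\varphi_*\tau(\xi)\rangle .
$$
\end{proof}

\section{Rigidity of the extended classes}

\begin{proposition}\label{rigid}
The image of $\cs_p(\rho/X)$ in $H^{2p-1}(X,\C/\Q)$ depends only on the connected component of $\cR$ containing $\rho$.
\end{proposition}
\begin{proof}
Two points of a connected component are joined by a chain of irreducible algebraic curves. After normalizing these curves, it suffices to show that the class is constant near $t=0$ in any holomorphic family $\rho_t\in\cR$ parametrized by a disc.

Regard the family as a representation $\rho$ over the discrete valuation ring $\C\{t\}$ of convergent power series. The submodules $\ker(\rho(\gamma)-1)^j$ are stable under $\pi_1(S)$. Their successive quotients are torsion free, hence free, and $\gamma$ acts trivially on them. So $\rho$ becomes triangular along $D$ after conjugation by an element of $GL_r(\C\{t\})$. This matrix is holomorphic and invertible on a smaller disc $\Delta$. By the identity theorem, the conjugated family is triangular along $D$ over $A=\cO(\Delta)$.

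Let $\xi\in H_{2p-1}(X)$. The class $\tau(\xi)$ of Proposition \ref{transfer} is carried by a finite complex, so $\tau(\xi)=g_*\eta$ for some manifold $M$, some $g:M\to BGL_r(A)$ and some $\eta\in H_{2p-1}(M)$. Evaluating the monodromy of $g$ at $t\in\Delta$ gives a smooth family of flat bundles $E_t$ on $M$. The proposition says that
$$
\langle\cs_p(\rho_t/X),\xi\rangle=\langle\cs_p(E_t),\eta\rangle ,
$$
and the right side is independent of $t$ by (a).
\end{proof}

\section{Harmonic metrics and the volume regulator}

\subsection{Tame harmonic bundles}

A hermitian metric $h$ on a flat bundle $(E,\nabla)$ over a complex manifold gives a unique decomposition
$$
\nabla=\nabla_h+\theta+\theta^*,
$$
where $\nabla_h=\partial_h+\delbar_h$ is unitary, $\theta$ is an $\operatorname{End}(E)$-valued $(1,0)$-form, and $\theta^*$ is its adjoint. The metric is \emph{pluriharmonic} if $\delbar_h^2=0$, $\delbar_h\theta=0$ and $\theta\wedge\theta=0$. Suppose the base is the complement of a normal crossings divisor in a smooth projective variety $Y$. Then $h$ is \emph{tame} if $(E,\delbar_h)$ has a holomorphic extension to $Y$ on which $\theta$ has logarithmic poles. The eigenvalues of the residues of $\theta$ do not depend on the extension.

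\begin{theorem}[Jost--Zuo \cite{JZ}, Mochizuki \cite{Mo}]\label{harmonic}
A semisimple flat bundle on the complement of a normal crossings divisor in a smooth projective variety has a tame pluriharmonic metric for which the residues of $\theta$ have purely imaginary eigenvalues.
\end{theorem}

On a curve, the growth of holomorphic sections of $(E,\delbar_h)$ with respect to $h$ defines a parabolic structure at each puncture, with weights in $[0,1)$. The residue of $\theta$ acts on its graded pieces. Counting multiplicities we get $r$ pairs $(a,\mu)$, where $\mu$ is an eigenvalue of the residue on the piece of weight $a$. The following is part of the table in the synopsis of \cite{Si}.

\begin{theorem}[Simpson {\cite[pp.~719--720]{Si}}]\label{table}
For a tame pluriharmonic metric on a curve, the eigenvalues of the monodromy of $\nabla$ around a puncture are the numbers $\exp(-2\pi ia+4\pi\Ima\mu)$, where $(a,\mu)$ runs through the pairs at that puncture.
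\end{theorem}

\subsection{Rotating the Higgs field}

\begin{proposition}\label{path}
For every $\rho\in\cR$, the representations $\rho$ and $\rho^\dagger$ lie in the same connected component of $\cR$.
\end{proposition}
\begin{proof}
The semisimplification of $\rho$ is a limit of conjugates of $\rho$, so it lies in the same component. Since $\dagger$ is a homeomorphism of $\cR$, we may assume that $\rho$ is semisimple. Choose a smooth projective compactification $Y$ of $X$ such that $Y-U$ is a normal crossings divisor, and take $h$ as in Theorem \ref{harmonic}. For $|\lambda|=1$ put
$$
\nabla_\lambda=\nabla_h+\lambda\theta+\ov\lambda\theta^* .
$$
As $h$ is pluriharmonic, the curvature of $\nabla_\lambda$ is
$$
(\nabla_h^2+[\theta,\theta^*])+\lambda\,\partial_h\theta+\ov\lambda\,\delbar_h\theta^* .
$$
The three terms have types $(1,1)$, $(2,0)$ and $(0,2)$, and their sum vanishes for $\lambda=1$. So each of them vanishes. Thus $\nabla_\lambda$ is flat, and $h$ is a tame pluriharmonic metric for it, with Higgs field $\lambda\theta$.

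Let $\rho_\lambda$ be the monodromy of $\nabla_\lambda$ in a fixed orthonormal basis at the base point. It depends continuously on $\lambda$, and after conjugating $\rho$ we have $\rho_1=\rho$. Since $\theta+\theta^*$ is self-adjoint,
$$
d\,h(v,w)=h(\nabla_1v,w)+h(v,\nabla_{-1}w).
$$
This says that $\rho_{-1}=\rho^\dagger$.

It remains to see that $\rho_\lambda(\gamma)$ is unipotent. Restrict to a general complete intersection curve in $Y$, or to $Y$ itself if it is a curve. This curve meets $D$ transversally at some point, and a small loop around that point is conjugate to $\gamma$. Let $(a,\mu)$ be one of the pairs of $\nabla$ there. Since $\rho(\gamma)$ is unipotent, Theorem \ref{table} gives $a=0$ and $\Ima\mu=0$. But $\mu$ is purely imaginary, so $\mu=0$. The triple $(E,\delbar_h,h)$ does not change with $\lambda$, so the pairs of $\nabla_\lambda$ are $(a,\lambda\mu)=(0,0)$. By Theorem \ref{table} again, all the eigenvalues of $\rho_\lambda(\gamma)$ are $1$.
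\end{proof}

The monodromy around $Y-X$ may vary along this path. That does no harm, since $\cR$ imposes no condition on it.

\begin{corollary}\label{volume}
For every $\rho\in\cR$ we have $\Ima\cs_p(\rho/X)=0$ in $H^{2p-1}(X,\R)$.
\end{corollary}
\begin{proof}
The classes $\Ima\cs_p(\rho/X)$ and $\Ima\cs_p(\rho^\dagger/X)$ are equal by Propositions \ref{rigid} and \ref{path}. They are opposite by Corollary \ref{dual}.
\end{proof}

\section{The torsion theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We must show that $\langle\cs_p(\rho/X),\xi\rangle=0$ in $\C/\Q$ for all $\xi\in H_{2p-1}(X)$. Since $\cR$ is defined over $\Q$, each of its components contains a point with algebraic coordinates. By Proposition \ref{rigid} we may assume that $\rho$ has values in $GL_r(F)$ for a number field $F\subset\C$. The kernel flag is defined over $F$, so after a change of basis $\rho$ is triangular along $D$.

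Apply Proposition \ref{transfer} with $A=F$, and put $x=\tau(\xi)$. For every embedding $\sigma:F\to\C$ we have $\sigma\rho\in\cR$, so Corollary \ref{volume} gives
$$
\Ima\langle\cs_p,\sigma_*x\rangle=\Ima\langle\cs_p(\sigma\rho/X),\xi\rangle=0 .
$$
By Corollary \ref{arith}, $\langle\cs_p,\sigma_*x\rangle=0$ for every $\sigma$. For the given inclusion $F\subset\C$ this reads $\langle\cs_p(\rho/X),\xi\rangle=0$.

Thus $\cs_p(\rho/X)$ is torsion for every $\rho\in\cR$. If $X$ is projective, Proposition \ref{deligne} shows that $c_p^\cD(\ov E)$ is torsion.
\end{proof}

It is natural to ask whether the normal crossings theorem of \cite{IS3} has a proof of the same kind. Formula \eqref{sharp} and the proof of Proposition \ref{path} make sense with several components. The step which would need a new argument is Proposition \ref{transfer}, where we used one flag along the whole divisor.

\end{document}
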